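\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\BMO}{\mathit{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Local operators and products of $\cH^1$ and $\BMO$ functions]{Nonlinear local operators on Sobolev spaces and products of functions in $\cH^1(\R^n)$ and $\BMO(\R^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all nonlinear operators that depend locally on $\nabla^ku$, commute with translations, and are continuous from $W^{k,p}_\loc(\R^n,\R^m)$ into distributions. No formula, differentiability or growth condition is assumed. Every such operator is a finite sum of derivatives of locally integrable expressions and of terms
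$$M(\nabla^ku)\,\varphi\big(\log(e+|\nabla^ku|)\big),$$
where $M$ is a null Lagrangian of degree $p$ and $\varphi$ is Lipschitz. Up to an integrable function, these terms are products of an $\cH^1$ function and a $\BMO$ function. So, in this class, such products are the only way to go beyond classical weak formulations. We also find all continuous $F$ for which $F(\nabla^ku)$ always lies locally in $\cH^1$.
\end{abstract}
\maketitle

\section{Introduction}

The product of $f\in\cH^1(\R^n)$ and $g\in\BMO(\R^n)$ need not be locally integrable. Bonami, Iwaniec, Jones and Zinsmeister \cite{BIJZ} studied it as a distribution. Bonami, Grellier and Ky \cite{BGK} then proved that it splits bilinearly into an integrable function and an element of the Hardy space $\cH^{\log}(\R^n)$.

Part of the interest of these products comes from nonlinear analysis. The Jacobian of a map $u\in W^{1,n}(\R^n,\R^n)$, $n\ge2$, is in $\cH^1$ by \cite{CLMS}, and the logarithm of a maximal function is in $\BMO$. This gives a meaning to
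\begin{equation}\label{muller}
\det(\nabla u)\,\log(e+|\nabla u|),
\end{equation}
which is in general not locally integrable. It is the quantity behind M\"uller's $L\log L$ theorem \cite{Mu}; see \cite{GI,Iw,IV}.

One thus knows three ways to make sense of a nonlinear expression in a Sobolev map. It may be integrable by the H\"older and Sobolev inequalities. It may be a derivative of such an expression, as in the weak formulation of an equation in divergence form or in the distributional Jacobian \cite{Ba}. Or it may be a product of functions in $\cH^1$ and $\BMO$. We prove that there is no other way, for translation invariant operators that depend on $u$ through $\nabla^ku$.

Let $n,m,k\ge1$ and $1\le p<\infty$. Functions and distributions are real, and $V$ is the finite dimensional space in which $\nabla^ku$ takes its values. We call \emph{local operator} any map
$$N:C^\infty(\R^n,\R^m)\to\cD'(\R^n)$$
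that commutes with translations and satisfies $N(u)=N(u')$ on every open set where $\nabla^ku=\nabla^ku'$. Every continuous function of $\nabla^ku,\nabla^{k+1}u,\dots,\nabla^lu$ is an example. We say that $N$ is \emph{$p$-admissible} if it extends to a continuous map from $W^{k,p}_\loc(\R^n,\R^m)$ into $\cD'(\R^n)$, with its weak-star topology.

We put $\ell(A):=\log(e+|A|)$. A \emph{Sobolev monomial} is a product $\partial^{\beta_1}u_{a_1}\cdots\partial^{\beta_d}u_{a_d}$, with $|\beta_i|\le k$, such that the numbers $\frac1p-\frac{k-|\beta_i|}n$ are positive and have sum at most $1$. It maps $W^{k,p}_\loc$ continuously into $L^1_\loc$. We denote by $(M_l)$ a basis of the null Lagrangians on $V$ that are homogeneous of degree $p$ (see Section 2). This family is empty unless $p$ is an integer and $p\le n$.

\begin{theorem}\label{main}
A local operator $N$ is $p$-admissible if and only if it is given on smooth maps by a finite sum
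\begin{equation}\label{form}
N(u)=\sum_\alpha\partial^\alpha\Big(G_\alpha(\nabla^ku)+P_\alpha(u)+\sum_lM_l(\nabla^ku)\,\varphi_{\alpha,l}\big(\ell(\nabla^ku)\big)\Big).
\end{equation}
Here $G_\alpha$ is continuous with $|G_\alpha(A)|\le C(1+|A|^p)$, $P_\alpha$ is a linear combination of Sobolev monomials, and $\varphi_{\alpha,l}$ is Lipschitz on $[1,\infty)$. The sum in $l$ is omitted when $p=1$.

The functions $\varphi_{\alpha,l}$ are determined by $N$ up to bounded functions. When $p\ge n$ one can take $P_\alpha=0$.
\end{theorem}

The terms of the sum in $l$ are, up to integrable functions, products of functions in $\cH^1$ and $\BMO$. So they lie locally in $L^1+\cH^{\log}$. The uniqueness statement shows that they cannot be dispensed with. It also shows that cancellations occur only for integer $p$ and never gain more than one logarithm over the classical weak formulations.

For example, on $W^{1,n}_\loc(\R^n,\R^n)$ every admissible operator is a sum of derivatives of functions of $\nabla u$ of growth $n$ and of variants of \eqref{muller}. For $p>n$ the admissible operators are exactly the sums $\sum\partial^\alpha G_\alpha(\nabla^ku)$. Thus divergence form is not only sufficient for the existence of a weak formulation, but necessary.

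Peetre \cite{Pe} proved that linear local operators are differential operators. Nonlinear versions are known for smooth functions, under regularity assumptions on the operator \cite{Sl,BDLR}. The integral representation theorems of Buttazzo and Dal Maso \cite{BD} and Alberti \cite{Al} concern functionals that are assumed to be measures in the set variable. Here the values are arbitrary distributions, and the divergence form is part of the conclusion. Sharp exponents for particular determinants were found by Dacorogna and Murat \cite{DM}, and polynomials in $\nabla^ku$ that are divergences of higher order were studied by Olver \cite{Ol}. The sufficiency in Theorem \ref{main} follows from known ideas, credited in Section 3. The new part is the necessity.

Ball, Currie and Olver \cite{BCO} described the weakly continuous functions of $\nabla^ku$. Our proof extends their description to operators.

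\begin{corollary}\label{weak}
A $p$-admissible operator is sequentially continuous on smooth maps for weak-star convergence in $W^{k,\infty}_\loc$ if and only if it is a finite sum of derivatives of null Lagrangians.
\end{corollary}

Our second theorem concerns the question of Coifman, Lions, Meyer and Semmes \cite{CLMS} on the relation between weak continuity and Hardy space regularity. Lindberg \cite{Li} and Guerra and Rai\c t\u a \cite{GR} treated the global space $\cH^1(\R^n)$, whose elements have integral zero. This condition is not available for the local space, and we find that the answer is different. Let $Q:=(-\frac12,\frac12)^n$. A function $h\in L^1_\loc$ is in $\cH^1_\loc$ if $\chi h-(\int\chi h)\one_Q\in\cH^1(\R^n)$ for all $\chi\in C_c^\infty(\R^n)$.

\begin{theorem}\label{hardy}
Let $1<p<\infty$ and let $F$ be continuous on $V$. Then $F(\nabla^ku)\in\cH^1_\loc$ for all $u\in W^{k,p}_\loc(\R^n,\R^m)$ if and only if
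$$F(A)=\sum_lM_l(A)\,\psi_l\big(\log\ell(A)\big)+O\Big(1+\frac{|A|^p}{\ell(A)}\Big),$$
where the functions $\psi_l$ are bounded and Lipschitz.
\end{theorem}

For instance, $\det(\nabla u)\sin\log\log(e+|\nabla u|)$ is in $\cH^1_\loc$ for all $u\in W^{1,n}_\loc$, although its integrand is not asymptotic to any null Lagrangian. This fails for $\det(\nabla u)\sin\log(e+|\nabla u|)$.

The two theorems apply to constrained fields through potentials. For the div-curl system one takes $E=\nabla u_0$ and $B_i=\sum_j\partial_j(u_{ij}-u_{ji})$, and every constant rank operator has a potential \cite{Ra}. We do not treat operators that depend on $x$ or on derivatives of order less than $k$.

Section 2 contains what we need on null Lagrangians, including a stability property. Section 3 deals with the logarithmic terms. Sections 4 and 5 establish the divergence form, which is the main step. Theorem \ref{main} and Corollary \ref{weak} are proved in Section 6, and Theorem \ref{hardy} in Section 7.

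\section{Null Lagrangians and their stability}

We write $\cG$ for the set of fields $v=\nabla^ku$ with $u\in W^{k,p}_\loc$, and $\cG_0$ for the set of those with $u\in C_c^\infty(Q,\R^m)$.

Assume that $v\in\cG$ and $|v|\le R$ on a cube $x_0+2rQ$. Subtract from $u$ its Taylor polynomial of degree $k-1$ at $x_0$ and multiply by a bump function. This gives a field $v'\in\cG$, equal to $v$ on $x_0+rQ$, with $|v'|\le CR$ and with potential supported in $x_0+2rQ$. We call it a \emph{cut-off} of $v$.

For a continuous function $F$ on $V$ we set
$$E_F(z,w):=\int_Q\big(F(z+w(x))-F(z)\big)\,dx,\qquad z\in V,\ w\in\cG_0.$$
The function $F$ is a \emph{null Lagrangian} if $E_F=0$. By \cite{BCO}, null Lagrangians are exactly the affine combinations of minors of the Jacobian matrix of $\nabla^{k-1}u$, and they are weak-star continuous. So they are polynomials of degree at most $n$, and their homogeneous parts are null Lagrangians.

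Let $\Lambda$ be the set of tensors $\lambda=a\otimes\xi^{\otimes k}$ with $a\in\R^m$ and $\xi\in\R^n\setminus\{0\}$. It spans $V$, and $\lambda h(\xi\cdot x)\in\cG$ for every $h\in L^\infty_\loc(\R)$. For $\lambda\in\Lambda$ and $0<\theta<1$ there is a sequence in $\cG_0$, bounded by $|\lambda|+1$, whose laws on $Q$ converge to
\begin{equation}\label{laminate}
\theta\,\delta_{(1-\theta)\lambda}+(1-\theta)\,\delta_{-\theta\lambda}.
\end{equation}
This is the usual laminate. One takes $\nabla^k(\chi(x)\,a\,q^{-k}g(q\,\xi\cdot x))$, where $q$ is large, $\chi\in C_c^\infty(Q)$ is close to $\one_Q$, and $g$ is smooth and periodic with $g^{(k)}$ close to a step function with values $1-\theta$ and $-\theta$. In particular null Lagrangians are affine in the directions of $\Lambda$.

\begin{lemma}\label{stability}
There is a constant $C_0$ with the following property. For every continuous $F$ and every $R>0$, there is a null Lagrangian $M$ such that
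$$\sup_{|A|\le R}|F(A)-M(A)|\le C_0\sup\big\{|E_F(z,w)|:\ |z|,\|w\|_\infty\le C_0R\big\}.$$
\end{lemma}

\begin{proof}
By scaling we take $R=1$. Call $\eta$ the supremum on the right. Choose a basis $(\lambda_i)$ of $V$ in $\Lambda$ such that $\Pi:=\{\sum s_i\lambda_i:|s_i|\le1\}$ contains the unit ball. Take $C_0$ large compared with $\Pi$. By \eqref{laminate}, $F$ differs on $\Pi$ by at most $\eta$ from its affine interpolant in any one variable $s_i$ between $s_i=\pm1$. Interpolating in each variable in turn, we get $|F-P|\le\eta\dim V$ on $\Pi$, where the polynomial $P$ is affine in each $s_i$.

On the finite dimensional space of such polynomials, consider the seminorm $\sup\{|E_P(z,w)|:|z|,\|w\|_\infty\le\frac12\}$. It vanishes only on null Lagrangians, since $E_P(z,tw)$ is a polynomial in $(z,t)$. So it controls the distance to null Lagrangians. For our $P$ it is at most $(1+2\dim V)\eta$.
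\end{proof}

The logarithm appears when this lemma is used at all scales.

\begin{proposition}\label{growth}
Let $\kappa\in\{0,1\}$ and $\omega(R):=R^p\ell(R)^{-\kappa}$. Let $F$ be continuous, with $|E_F(z,w)|\le C\omega(R)$ whenever $R\ge1$ and $|z|,\|w\|_\infty\le R$. Then
\begin{equation}\label{three}
F(A)=G(A)+\sum_lM_l(A)\varphi_l(\ell(A))+M^+(A).
\end{equation}
Here $G$ is continuous with $|G(A)|\le C(1+\omega(|A|))$, the $\varphi_l$ are Lipschitz on $[1,\infty)$ with $|\varphi_l'(t)|\le Ct^{-\kappa}$, and $M^+$ is a sum of homogeneous null Lagrangians of degrees larger than $p$.
\end{proposition}

\begin{proof}
For $i\ge0$, Lemma \ref{stability} gives a null Lagrangian $M^{(i)}$ with $|F-M^{(i)}|\le C\omega(2^i)$ for $|A|\le2^i$. Norms on polynomials of degree at most $n$ are equivalent. So, after rescaling, the homogeneous parts of degree $d$ satisfy
$$\|M_d^{(i+1)}-M_d^{(i)}\|\le C2^{-id}\omega(2^i)\le C2^{i(p-d)}(1+i)^{-\kappa}.$$
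For $d<p$, summation gives $\|M_d^{(i)}\|\le C2^{-id}\omega(2^i)$. For $d>p$, the sequence $M_d^{(i)}$ converges, with the same bound for the distance to its limit. Let $M^+$ be the sum of these limits.

If $p$ is an integer, write $M_p^{(i)}=\sum_lc_{l,i}M_l$. Then $|c_{l,i+1}-c_{l,i}|\le C(1+i)^{-\kappa}$. Let $\varphi_l$ be piecewise affine with $\varphi_l(\ell(2^i))=c_{l,i}$, and constant on $[1,\ell(1)]$. The function $G$ defined by \eqref{three} is then $O(\omega(2^i))$ for $2^{i-1}\le|A|\le2^i$.
\end{proof}

\section{The space $\cH^{\log}(\R^n)$ and the logarithmic terms}

Recall that $\cH^{\log}(\R^n)$ consists of the tempered distributions $f$ whose grand maximal function satisfies
$$\int_{\R^n}\frac{\mathcal Mf(x)}{\log(e+|x|)+\log(e+\mathcal Mf(x))}\,dx<\infty.$$
Let $\|g\|_{\BMO^+}:=\|g\|_{\BMO}+|\int_Qg|$. Multiplication by a test function $\chi$ is bounded for this norm, and $\langle f\times g,\chi\rangle:=\langle\chi g,f\rangle$ defines the product of $f\in\cH^1$ and $g\in\BMO$. It is the pointwise product when $f$ is bounded with compact support. The main theorem of \cite{BGK} gives
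\begin{equation}\label{bgk}
\|f\times g\|_{L^1+\cH^{\log}}\le C\|f\|_{\cH^1}\|g\|_{\BMO^+}.
\end{equation}
Convergence in $L^1+\cH^{\log}$ implies convergence in $\cD'$.

The next proposition adapts the treatment of $f\log|f|$ in \cite{IV,BIJZ}. For estimates of \eqref{muller} by nonlinear commutators see \cite{GI,Iw}. Lipschitz functions of the logarithm appear in Kalton's work on such commutators \cite{Ka}.

\begin{proposition}\label{logterm}
Let $M$ be a homogeneous null Lagrangian of degree $p\ge2$, and let $\varphi$ be Lipschitz. Then $u\mapsto M(\nabla^ku)\varphi(\ell(\nabla^ku))$ extends from $C_c^\infty$ to a continuous map from $W^{k,p}(\R^n,\R^m)$ into $L^1+\cH^{\log}$. In particular it is $p$-admissible.
\end{proposition}

\begin{proof}
Let $v:=\nabla^ku$ and $f:=M(v)$. A minor of order $p$ is the scalar product of a gradient in $L^p$ and a divergence-free field in $L^{p'}$. So $f\in\cH^1$ by the div-curl theorem of \cite{CLMS}, and by multilinearity $f$ depends continuously on $u$.

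Let $v^*$ be the Hardy--Littlewood maximal function of $|v|$, and let $b:=\ell(v^*)$. Coifman and Rochberg \cite{CR} proved that $\|\log v^*\|_{\BMO}\le C_n$ when $v\ne0$. Since $b$ is a $1$-Lipschitz function of $\log v^*$, and $\log(1+t)\le t$, we have
\begin{equation}\label{b}
\|b\|_{\BMO}\le C,\qquad 0\le|f|\,(b-\ell(v))\le C|v|^{p-1}v^*\in L^1.
\end{equation}
With $g:=\varphi(b)$, we define the extension as
$$f\times g+f\,\big(\varphi(\ell(v))-\varphi(b)\big).$$

Let $u_i\to u$ in $W^{k,p}$. Then $v_i^*\to v^*$ in $L^p$, so $|v_i|^{p-1}v_i^*$ converges in $L^1$. By \eqref{b} and dominated convergence along subsequences, the second term converges in $L^1$. The functions $g_i$ are bounded in $\BMO^+$ and tend to $g$ in $L^1_\loc$. For a bounded $f_0\in\cH^1$ with compact support,
$$f_i\times g_i-f\times g=(f_i-f)\times g_i+(f-f_0)\times(g_i-g)+f_0(g_i-g).$$
The last term tends to $0$ in $L^1$. Such $f_0$ are dense in $\cH^1$, so \eqref{bgk} gives the continuity. For $u\in W^{k,p}_\loc$, multiply $u$ by a bump function equal to $1$ near the support of the test function.
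\end{proof}

The other terms of \eqref{form} are derivatives of continuous maps into $L^1_\loc$. So the condition of Theorem \ref{main} is sufficient.

\section{Differential polynomials with vanishing moments}

This section is algebraic. We show that vanishing moments force a divergence form in which no factor carries more than $k$ derivatives.

We use a result of Conca and Herzog \cite[Lemma 3.2]{CH}. If $\mathfrak a_0,\dots,\mathfrak a_d$ are nonzero ideals of a polynomial ring over a field, each generated by linear forms, then
\begin{equation}\label{ch}
\mathfrak a_0^{e_0}\cdots\mathfrak a_d^{e_d}=\bigcap_{\emptyset\ne S\subset\{0,\dots,d\}}\Big(\sum_{i\in S}\mathfrak a_i\Big)^{\sum_{i\in S}e_i}.
\end{equation}
This is their formula for the list in which $\mathfrak a_i$ is repeated $e_i$ times.

\begin{lemma}\label{algebra}
Let $d\ge1$, and let $B(u)$ be a linear combination of products $\partial^{\beta_1}u_{a_1}\cdots\partial^{\beta_d}u_{a_d}$ with $|\beta_i|\ge k$ and $\sum|\beta_i|=e$. Assume that $\int x^\gamma B(u)\,dx=0$ for all $u\in C_c^\infty$ and $|\gamma|<e_0$.

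If $e_0>e$, then $B=0$. If $e_0+e_1+\dots+e_d=e$ with integers $0\le e_1,\dots,e_d\le k$, then $B(u)=\sum_{|\alpha|=e_0}\partial^\alpha P_\alpha(u)$, where each $P_\alpha$ is a linear combination of products with $|\beta_i|=e_i$.
\end{lemma}

\begin{proof}
Polarize $B$ and take each argument parallel to a coordinate vector of $\R^m$. We obtain $d$-linear operators on scalar functions $f_1,\dots,f_d$, with the same vanishing moments. Let $\sigma(\xi_1,\dots,\xi_d)$ be the symbol of one of them, where $\xi_i$ stands for the gradient acting on $f_i$. It is homogeneous of degree $e$.

Put $\xi_0:=-(\xi_1+\dots+\xi_d)$, and let $\mathfrak a_i$ be the ideal generated by the coordinates of $\xi_i$. By assumption $\sigma\in\mathfrak a_i^k$ for $i\ge1$. In the moment condition, integrate by parts to remove all derivatives from $f_d$. The coefficient of $f_d$ must vanish identically. Its value at $x=0$ shows that the coefficient of $\xi_0^\gamma$ is zero when $\sigma$ is written in the variables $\xi_0,\dots,\xi_{d-1}$. Hence $\sigma\in\mathfrak a_0^{e_0}$, which settles the case $e_0>e$.

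In the second case we check that $\sigma$ belongs to each term on the right of \eqref{ch}. If $S$ is a proper subset, the ideals $\mathfrak a_i$, $i\in S$, are generated by disjoint sets of coordinates of one coordinate system. Then $\sigma\in\bigcap_S\mathfrak a_i^{e_i}=\prod_S\mathfrak a_i^{e_i}$, which suffices. If $S$ is the whole set, the condition holds because $\sigma$ is homogeneous of degree $e$. So $\sigma\in\mathfrak a_0^{e_0}\cdots\mathfrak a_d^{e_d}$. By homogeneity it is a linear combination of monomials $\xi_0^\alpha\xi_1^{\beta_1}\cdots\xi_d^{\beta_d}$ with $|\alpha|=e_0$ and $|\beta_i|=e_i$.
\end{proof}

A \emph{differential polynomial} in $v=\nabla^ku$ is a polynomial in the derivatives of $u$ of order larger than $k$, whose coefficients are $C^\infty$ functions of $v$. We give the weight $b$ to a derivative of order $k+b$, and weights add in products.

\begin{lemma}\label{smooth}
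Let $\cP$ be a differential polynomial, homogeneous of weight $j\ge1$. Assume that $\int x^\gamma\cP(z+w)\,dx=0$ for all $z\in V$, $w\in\cG_0$ and $|\gamma|<j$. Then $\cP(v)=\sum_{|\alpha|=j}\partial^\alpha F_\alpha(v)$ with $F_\alpha\in C^\infty(V)$.
\end{lemma}

\begin{proof}
By dilation, the assumption holds for $w=\nabla^ku$ with any $u\in C_c^\infty$. Let $c$ be the vector of coefficients of $\cP$ on the finitely many monomials of weight $j$. By the chain rule, the vector of coefficients of $\sum\partial^\alpha F_\alpha(v)$ is $DF$, where $F=(F_\alpha)$ and $D$ is a matrix of constant coefficient differential operators on $V$. We must solve $DF=c$.

The Ehrenpreis--Malgrange theorem \cite[Section 7.6]{Ho} says that there is a solution in $C^\infty(V)$ provided that $qc=0$ for every row $q$ of constant coefficient operators such that $qD=0$.

Fix such a row and a point $z\in V$. The Taylor coefficient of order $d\ge1$ of $t\mapsto\cP(z+t\nabla^ku)$ at $t=0$ satisfies the assumptions of Lemma \ref{algebra}, with $e=dk+j$, $e_0=j$ and $e_1=\dots=e_d=k$. So it has the form $\sum_{|\alpha|=j}\partial^\alpha F^{(d)}_\alpha(\nabla^ku)$ with polynomials $F_\alpha^{(d)}$. A monomial of weight $j$ has at most $j$ factors. Therefore
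$$c-D\Big(\sum_{d\le d_0}F^{(d)}(\cdot-z)\Big)$$
vanishes at $z$ to order at least $d_0-j$. Applying $q$ with $d_0$ large, we get $(qc)(z)=0$.
\end{proof}

\section{The divergence form of admissible operators}

In this section we prove the following theorem.

\begin{theorem}\label{divergence}
Let $N$ be $p$-admissible. There are finitely many continuous functions $F_\alpha$ on $V$ such that $N(u)=\sum_\alpha\partial^\alpha F_\alpha(\nabla^ku)$ for smooth $u$, and
\begin{equation}\label{defect}
|E_{F_\alpha}(z,w)|\le C(1+|z|+\|w\|_{L^p})^p,\qquad z\in V,\ w\in\cG_0.
\end{equation}
\end{theorem}

By mollification of $u$, the extension of $N$ to $W^{k,p}_\loc$ is still local and commutes with translations. It depends only on $v=\nabla^ku$, and from now on we write $N(v)$. By the Poincar\'e inequality, $N$ is continuous on $\cG$ for convergence in $L^p_\loc$. We first turn this continuity into estimates.

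\begin{lemma}\label{order}
There are $\delta>0$ and an integer $K$ such that
\begin{equation}\label{bound}
|\langle N(v),\chi\rangle|\le K\|\chi\|_{C^K}\quad\text{if }\|v\|_{L^p(\R^n)}\le\delta\text{ and }\chi\in C_c^\infty(4Q).
\end{equation}
If $v\in\cG$ is locally bounded, then $N(v)$ has order at most $K$, with constants that depend only on local bounds for $v$.
\end{lemma}

\begin{proof}
If \eqref{bound} failed, we could find $v_i\to0$ in $L^p$ violating it with $K=i$. But $N(v_i)$ converges in $\cD'$, and this contradicts the Banach--Steinhaus theorem. A cut-off of a locally bounded field on a small cube has $L^p$ norm at most $\delta$. The second assertion follows by locality and translation invariance.
\end{proof}

For $z\in V$, $w\in\cG_0$ and $0<\eps\le1$, set
$$T_\eps(z,w):=N\big(z+w(\cdot/\eps)\big)-N(z).$$
This distribution has compact support in $\eps Q$.

\begin{lemma}\label{moments}
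There is $c>0$ such that, if $R\ge1+|z|+\|w\|_{L^p}$ and $\eps\le cR^{-p/n}$, then
$$|\langle T_\eps(z,w),x^\gamma\rangle|\le C_\gamma R^p\eps^n\quad\text{for all }\gamma.$$
\end{lemma}

\begin{proof}
We place many copies of the perturbation side by side. Let $r:=cR^{-p/n}\le1$, and let $z'$ be a cut-off of the constant field $z$, equal to $z$ on $2rQ$. For $y_0\in\eps Q$ let $\Sigma:=rQ\cap(y_0+\eps\Z^n)$. The cubes $y+\eps Q$, $y\in\Sigma$, are disjoint and contained in $2rQ$. Both $z'$ and
$$v:=z'+\sum_{y\in\Sigma}w\big((\cdot-y)/\eps\big)$$
have $L^p$ norm at most $CRr^{n/p}$, which is less than $\delta$ if $c$ is small.

By locality and translation invariance, $N(v)-N(z')=\sum_{y\in\Sigma}T_\eps(\cdot-y)$. So \eqref{bound} gives, for every polynomial $P$,
$$\Big|\sum_{y\in\Sigma}\langle T_\eps,P(\cdot+y)\rangle\Big|\le C\|P\|_{C^K(4Q)}.$$
We integrate in $y_0\in\eps Q$ and get
$$\Big|\Big\langle T_\eps,\ r^{-n}\int_{rQ}P(\cdot+y)\,dy\Big\rangle\Big|\le Cr^{-n}\eps^n\|P\|_{C^K(4Q)}.$$
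On polynomials of degree at most $|\gamma|$, averaging over $rQ$ is the identity plus an operator that lowers the degree. Its inverse is bounded uniformly in $r\le1$. It remains to choose $P$ with average $x^\gamma$.
\end{proof}

We now average $N$ over the addition of constant fields. For a probability density $\rho\in C_c^\infty(V)$ supported in the unit ball, let
$$N_\rho(v):=\int_VN(v+z)\rho(z)\,dz.$$
This operator is again local and continuous. Indeed, if $v_i\to v$, then $\langle N(v_i+z),\chi\rangle$ converges uniformly for $z$ in a compact set. The average involves only finitely many directions, and yet it produces a differential operator.

\begin{proposition}\label{peetre}
There is an integer $J$, independent of $\rho$, such that $N_\rho$ is given on smooth fields by a differential polynomial of weight at most $J$.
\end{proposition}

\begin{proof}
We compute $N$ on sums of plane waves, after passing to a space in which the waves depend on separate variables.

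\emph{Separation of variables.} Call \emph{frame} a finite family $\lambda_i=a_i\otimes\xi_i^{\otimes k}\in\Lambda$, $1\le i\le L$, such that the $\xi_i$ span $\R^n$ and the $\lambda_i$ span $V$. Let $\Xi x:=(\xi_i\cdot x)_i\in\R^L$. Choose a complement $Y$ of $\Xi\R^n$, with its measure normalized so that $dt=dx\,dy$ when $t=\Xi x+y$. For $h=(h_1,\dots,h_L)$ with $h_i\in L^\infty_\loc(\R)$, put
$$v_h(x):=\sum_i\lambda_ih_i(\xi_i\cdot x)\in\cG,\qquad h^y:=(h_i(\cdot+y_i))_i.$$
We define a distribution $U(h)$ on $\R^L$ by
\begin{equation}\label{lift}
\langle U(h),\Psi\rangle:=\int_Y\big\langle N(v_{h^y}),\Psi(\Xi\cdot+y)\big\rangle\,dy.
\end{equation}
The integrand is jointly continuous in $y$ and in $h$, for convergence in $L^p_\loc$. So $U$ inherits the following properties from $N$. It is continuous in $h$ and commutes with the translations of $\R^L$. Each $U(h)$ has order at most $K$. The restriction of $U(h)$ to an open box $\prod I_i$ depends only on the restrictions of the $h_i$ to the $I_i$.

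We claim that there are continuous functions $g_\beta$ on $\R^L$ such that
\begin{equation}\label{separated}
U(h)=\sum_{0\le\beta_1,\dots,\beta_L\le K+1}\partial_t^\beta\big[g_\beta(h_1(t_1),\dots,h_L(t_L))\big].
\end{equation}

\emph{Proof of \eqref{separated}.} For $S\subset\{1,\dots,L\}$, let $h_S$ be obtained from $h$ by replacing $h_i$ by $0$ for $i\notin S$. Put
$$U_S(h):=\sum_{S'\subset S}(-1)^{|S\setminus S'|}U(h_{S'}),\qquad\text{so that}\qquad U(h)=\sum_SU_S(h).$$
By translation invariance, $U_S(h)$ does not depend on $t_i$ for $i\notin S$. We view it as a distribution on $\R^S$. The term $U_\emptyset$ is a constant.

Let $i\in S$. If $h_i=0$ on an open interval, then $U_S(h)$ vanishes for $t_i$ in this interval, since the terms cancel in pairs. By locality, $U_S$ is therefore additive in $h_i$ on functions with disjoint compact supports. By continuity it is also additive on step functions whose supports do not overlap.

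Fix $S\ne\emptyset$ and $s\in\R^S$. For a closed box $I=\prod_{i\in S}I_i$ with rational vertices, let $W(I):=U_S((s_i\one_{I_i})_{i\in S})$. This distribution is supported in $I$. The map $W$ is additive under grid subdivisions and commutes with translations. Let $C_\eps:=[0,\eps]^S$, and put
$$\Gamma_\eps:=\eps^{-|S|}W(C_\eps),\qquad\theta_\eps:=\eps^{-|S|}\one_{C_\eps}.$$
If $\eps=1/q!$ and $q$ is large, then $I$ is tiled by translates of $C_\eps$, and so
\begin{equation}\label{tiling}
W(I)*\theta_\eps=\Gamma_\eps*\one_I.
\end{equation}
Take $I=C_1$ and apply $\partial_S:=\prod_{i\in S}\partial_i$. On $O:=(-\frac12,\frac12)^S$ the right hand side becomes $\Gamma_\eps$. Hence $\Gamma_\eps$ converges, as $q\to\infty$, to $\Gamma:=\partial_SW(C_1)|_O$, which must be supported at the origin. Write $\Gamma=\sum_\beta g_{S,\beta}(s)\partial^\beta\delta_0$. The coefficients are continuous in $s$, and they vanish if some $s_i$ is zero. Passing to the limit in \eqref{tiling}, we get $W(I)=\Gamma*\one_I$.

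On $O$, the distribution $\partial_iW(C_1)=\Gamma*\partial_i\one_{C_1}$ is supported in $\{t_i=0\}$ and has order at most $K+1$. So it is annihilated by $t_i^{K+2}$, and the same holds for $\Gamma$. Thus only indices with $\beta_i\le K+1$ occur.

By additivity, $U_S(h)=\sum_\beta\partial^\beta[g_{S,\beta}((h_i(t_i))_{i\in S})]$ when the $h_i$ are compactly supported step functions with jumps at rational points. Any $h$ is an almost everywhere limit of such functions with uniform local bounds, so the formula holds for all $h$. Summing in $S$ gives \eqref{separated}.

\emph{Smoothing.} The map $c\mapsto\sum c_i\lambda_i$ from $\R^L$ to $V$ is onto. So $\rho(z)\,dz$ is the image of $\eta(c)\,dc$ for some $\eta\in C_c^\infty(\R^L)$. The distribution \eqref{lift} associated with $N_\rho$ is then $\int U(h+c)\eta(c)\,dc$. It is given by \eqref{separated} with the smooth functions $\tilde g_\beta(s):=\int g_\beta(s+c)\eta(c)\,dc$. For smooth $h$ it is a smooth function. Since $N_\rho(v_{h^y})$ is continuous in $y$, we may restrict to $y=0$ and obtain
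$$N_\rho(v_h)(x)=\sum_\beta\partial_t^\beta\big[\tilde g_\beta(h_1(t_1),\dots,h_L(t_L))\big]\Big|_{t=\Xi x}.$$
In particular $N_\rho(v_h)(0)$ is a polynomial in the numbers $h_i^{(b)}(0)$, $1\le b\le K+1$, with coefficients smooth in $h(0)$. Its weight is at most $(K+1)L$, when $h_i^{(b)}$ is given the weight $b$.

\emph{Conclusion.} The powers $(\xi\cdot x)^d$ span the homogeneous polynomials of degree $d$. So every polynomial field $v\in\cG$ is of the form $v_h$, for some frame and some polynomials $h_i$. Truncating the $h_i$ at degree $K+1$ truncates $v$ at degree $K+1$, and does not change $N_\rho(v)(0)$.

For fields of degree at most $K+1$ we can use one fixed frame, and a linear choice $v\mapsto h$ that preserves degrees of homogeneity. Let $J:=(K+1)L$ for this frame. We obtain a differential polynomial $\cP$ of weight at most $J$ such that $N_\rho(v)(0)=\cP(v)(0)$ for all polynomial fields. By translation invariance $N_\rho(v)=\cP(v)$ for these fields. They are dense in the smooth fields, which ends the proof.
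\end{proof}

\begin{proof}[Proof of Theorem \ref{divergence}]
Write $N_\rho=\sum_{j\le J}\cP_j$, with $\cP_j$ homogeneous of weight $j$. We average Lemma \ref{moments} against $\rho$ and find, as $\eps\to0$,
$$\sum_j\eps^{n+|\gamma|-j}\int x^\gamma\big(\cP_j(z+w)-\cP_j(z)\big)\,dx=O(\eps^n).$$
So the terms with $j>|\gamma|$ vanish. Since $\cP_j(z)=0$ for $j\ge1$, Lemma \ref{smooth} gives
$$N_\rho(v)=\sum_{|\alpha|\le J}\partial^\alpha F_\alpha^\rho(v),\qquad F_\alpha^\rho\in C^\infty(V).$$

It remains to let $\rho$ tend to the Dirac mass. For any operator $\sum\partial^\alpha F_\alpha(v)$ with continuous $F_\alpha$, the corresponding quantity $\eps^{-n}\langle T_\eps(z,w),x^\gamma\rangle$ equals
\begin{equation}\label{poly}
\sum_{\alpha\le\gamma}\frac{(-1)^{|\alpha|}\gamma!}{(\gamma-\alpha)!}\,\eps^{|\gamma-\alpha|}\int x^{\gamma-\alpha}\big(F_\alpha(z+w)-F_\alpha(z)\big)\,dx.
\end{equation}
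This is a polynomial in $\eps$ of degree at most $|\gamma|$, with constant term $(-1)^{|\gamma|}\gamma!\,E_{F_\gamma}(z,w)$. We use this for $N_\rho$ in two ways. Letting $\eps\to0$ in Lemma \ref{moments}, we see that $F_\gamma^\rho$ satisfies \eqref{defect} uniformly in $\rho$. Computing the constant term by Lagrange interpolation at fixed values $\eps_0,\dots,\eps_{|\gamma|}$, we see that
\begin{equation}\label{conv}
E_{F_\gamma^\rho}(z,w)=\int_VD_\gamma(z+z',w)\rho(z')\,dz'.
\end{equation}
Here $D_\gamma(z,w)$ is a linear combination of the numbers $\langle T_{\eps_i}(z,w),x^\gamma\rangle$ associated with $N$. It is continuous in $(z,w)$ and independent of $\rho$.

By Lemma \ref{stability}, there are null Lagrangians $M_\gamma^\rho$ such that the functions $\tilde F_\gamma^\rho:=F_\gamma^\rho-M_\gamma^\rho$ are uniformly bounded on the unit ball. They are then uniformly bounded on every larger ball. Indeed, on such a ball they are at bounded distance from null Lagrangians, and these polynomials are bounded on the unit ball.

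Let us prove that they are locally equicontinuous. Take $\chi\in C_c^\infty(Q)$ which is nonzero exactly on an open ball $B$. Let $P$ be a random polynomial map of degree at most $k$, whose coefficients have a compactly supported density, and let $w_P:=\nabla^k(\chi P)$. For $x\in B$, the linear map $P\mapsto w_P(x)$ is onto $V$, because the $k$-jet of $\chi P$ at $x$ is arbitrary. So the law of $w_P(x)$ is absolutely continuous. Hence there is a compactly supported $g\in L^1(V)$ such that, for every continuous $F$,
$$|B|\,F(z)=\int_VF(z+A)g(A)\,dA-\mathbb E\,[E_F(z,w_P)].$$
Take $F=\tilde F_\gamma^\rho$. The first term is locally equicontinuous, since $g\in L^1$ and these functions are locally uniformly bounded. The second one is locally equicontinuous by \eqref{conv}.

By Ascoli's theorem, there is an approximate identity $(\rho_i)$ along which each $\tilde F_\alpha^{\rho_i}$ converges locally uniformly, to a function $\tilde F_\alpha$ that satisfies \eqref{defect}. For every smooth $v$,
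$$\sum_\alpha\partial^\alpha M_\alpha^{\rho_i}(v)\longrightarrow N(v)-\sum_\alpha\partial^\alpha\tilde F_\alpha(v).$$
The operators on the left lie in a fixed finite dimensional space, which is closed under pointwise limits. So the limit is $\sum\partial^\alpha M_\alpha(v)$ for some null Lagrangians $M_\alpha$. We take $F_\alpha:=\tilde F_\alpha+M_\alpha$.
\end{proof}

\section{The classification of admissible operators}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency was proved in Section 3. Let $N$ be $p$-admissible. We apply Proposition \ref{growth} with $\kappa=0$ to the functions of Theorem \ref{divergence}, and get
$$F_\alpha=G_\alpha+\sum_lM_l\,\varphi_{\alpha,l}(\ell)+M_\alpha^+.$$
If $p\ge n$, then $M^+_\alpha=0$.

\emph{The case $p=1$.} Let $\lambda\in\Lambda$ with $|\lambda|=1$, and let $t\ge1$. The laminate \eqref{laminate} for $(t+1)\lambda$ and $\theta=1/(t+1)$ takes the values $t\lambda$ and $-\lambda$, and has first absolute moment at most $2$. So \eqref{defect} with $z=0$ gives $|F_\alpha(t\lambda)|\le Ct$. Homogeneous null Lagrangians of degree at least $2$ vanish on $\Lambda$, since they are affine on $\R\lambda$. Hence $\sum_lM_l(\lambda)\varphi_{\alpha,l}(\ell(t))$ is bounded in $t$. Now the $M_l$ form a basis of linear forms and $\Lambda$ spans $V$. So the $\varphi_{\alpha,l}$ are bounded, and the sum in $l$ can be put into $G_\alpha$.

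\emph{The terms of high degree.} By the sufficiency part, $N^+(v):=\sum\partial^\alpha M_\alpha^+(v)$ is $p$-admissible. Write $N^+=\sum B_{d,j}$, where $B_{d,j}$ collects the terms of degree $d$ with $|\alpha|=j$. Here $p<d\le n$. For $s,t>0$, the operator
$$v\mapsto\big[N^+(t\,v(s\,\cdot))\big](\cdot/s)=\sum t^ds^jB_{d,j}(v)$$
is $p$-admissible. Taking linear combinations, we see that each $B=B_{d,j}$ is $p$-admissible.

Let $r\ge1$ be the least integer such that $r\ge n(d/p-1)$. We apply \eqref{bound} for $B$ to the fields $\eps^{-n/p}w(\cdot/\eps)$, where $w\in\cG_0$ has small $L^p$ norm. It shows that
$$\eps^{\,n+|\gamma|-j-dn/p}\int x^\gamma B(w)\,dx$$
is bounded as $\eps\to0$. So the integral vanishes when $|\gamma|<j+r$. By homogeneity and dilation this holds for all $w=\nabla^ku$ with $u\in C_c^\infty$.

We use Lemma \ref{algebra} with $e=dk+j$ and $e_0=j+r$. If $r>dk$, then $B=0$. Otherwise write $r=r_1+\dots+r_d$, where each $r_i$ is $\lfloor r/d\rfloor$ or $\lceil r/d\rceil$, and take $e_i:=k-r_i$. Since $r<n(d/p-1)+1$ and $d\le n$,
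$$r_i\le\frac{r+d-1}d<\frac np+\frac{d-n}d\le\frac np,\qquad\sum_i\Big(\frac1p-\frac{r_i}n\Big)=\frac dp-\frac rn\le1.$$
So $B$ is a sum of derivatives of Sobolev monomials. This proves \eqref{form}.

\emph{Uniqueness.} Assume that the right hand side of \eqref{form} vanishes for all smooth $u$, and put $F_\alpha:=G_\alpha+\sum_lM_l\varphi_{\alpha,l}(\ell)$. Then $\sum\partial^\alpha F_\alpha(\nabla^ku)$ is a polynomial in $u$. So it is annihilated by all finite differences of some fixed order in the directions of constant fields. By \eqref{poly}, the corresponding differences of each $F_\alpha$ are null Lagrangians, hence polynomials of degree at most $n$.

Thus all differences of some higher order of the continuous function $F_\alpha$ vanish, and $F_\alpha$ is a polynomial. Its growth forces its degree to be at most $p$. Therefore $\sum_lM_l(A)\varphi_{\alpha,l}(\ell(A))=O(1+|A|^p)$. The $M_l$ are linearly independent on the unit sphere, so the $\varphi_{\alpha,l}$ are bounded.
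\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
The condition is sufficient by \cite{BCO}. Conversely, write $N=\sum\partial^\alpha F_\alpha$ as in Theorem \ref{divergence}, and fix $z\in V$ and $w\in\cG_0$. Divide $Q$ into $q^n$ equal cubes with centers $x_i$, and let $v_q:=z+\sum_iw(q(\cdot-x_i))$. These fields have potentials that converge weak-star in $W^{k,\infty}_\loc$ to a potential of $z$. Moreover $F_\alpha(v_q)$ tends weakly to $F_\alpha(z)+E_{F_\alpha}(z,w)\one_Q$. Weak continuity gives $\sum E_{F_\alpha}(z,w)\partial^\alpha\one_Q=0$. Taking Fourier transforms, we get $E_{F_\alpha}(z,w)=0$ for all $\alpha$.
\end{proof}

\section{Nonlinear quantities in the local Hardy space}

We now prove Theorem \ref{hardy}. For an integrable function $h$ with compact support, let
$$\|h\|_*:=\sup\Big\{\Big|\int hg\,dx\Big|:\ g\in L^\infty,\ \|g\|_{\BMO^+}\le1\Big\}.$$
This quantity is lower semicontinuous for convergence in $L^1$. The dual of $\cH^1$ is $\BMO$, and $\cH^1$ is the dual of the closure of $C_c^\infty$ in $\BMO$ \cite{CW}. Hence $\|h\|_*$ is finite if and only if $h-(\int h)\one_Q\in\cH^1$. So a locally integrable $h$ is in $\cH^1_\loc$ if and only if $\|\chi h\|_*<\infty$ for all test functions $\chi$.

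With $\varphi(t):=\psi(\log t)$, the condition on $\psi$ in Theorem \ref{hardy} reads
\begin{equation}\label{slow}
|\varphi(t)|+t|\varphi'(t)|\le C,\qquad t\ge1.
\end{equation}

\begin{proof}[Proof of the sufficiency]
We may assume that $u$ is supported in a ball $B$. Let $v:=\nabla^ku$. By the John--Nirenberg inequality there is $c>0$ such that $\int_Be^{|g|}\le C_B$ whenever $\|g\|_{\BMO^+}\le c$. We fix a bounded $g$ satisfying this last condition.

The remainder term in $F(v)$ is locally in $L\log L$. It is in $\cH^1_\loc$ by the inequality $st\le s\log(e+s)+e^t$. It remains to bound $\int f\varphi(\ell(v))g$ independently of $g$, where $f:=M_l(v)\in\cH^1$ and $\varphi$ satisfies \eqref{slow}. The function
$$\Phi(t,s):=\varphi(t)\max\big(-pt,\min(s,pt)\big)$$
is Lipschitz on $[1,\infty)\times\R$, because of \eqref{slow}. With $b=\ell(v^*)$ as in Section 3, we write
$$f\varphi(\ell(v))g=f\,\Phi(b,g)+f\big(\Phi(\ell(v),g)-\Phi(b,g)\big)+f\big(\varphi(\ell(v))g-\Phi(\ell(v),g)\big).$$
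The function $\Phi(b,g)$ is bounded and has $\BMO$ norm at most $C$. So the integral of the first term is at most $C\|f\|_{\cH^1}$ in absolute value. The second term is dominated by $C|v|^{p-1}v^*$, by \eqref{b}. The third one is supported in $B$ and dominated by
$$Ce^{p\ell(v)}\big(|g|-p\ell(v)\big)_+\le Ce^{|g|}.$$
Hence $\|f\varphi(\ell(v))\|_*<\infty$. This remains true after multiplication by a test function.
\end{proof}

\begin{proof}[Proof of the necessity]
We first show that
\begin{equation}\label{natural}
|F(A)|\le C(1+|A|^p).
\end{equation}
Otherwise there are $A_i$ with $|F(A_i)|\ge4^i(1+|A_i|^p)$. Choose disjoint cubes in $Q$ of volumes $c2^{-i}(1+|A_i|^p)^{-1}$, and put a cut-off of the constant $A_i$ in the $i$-th one. The sum $v$ belongs to $\cG$, while $\int_Q|F(v)|=\infty$. This is a contradiction.

By \eqref{natural}, the map $u\mapsto F(\nabla^ku)-F(0)$ is continuous from $W_0^{k,p}(Q,\R^m)$ into $L^1$. So $\|F(\nabla^ku)-F(0)\|_*$ is a finite lower semicontinuous function on this Banach space. By Baire's theorem it is bounded on some ball, whose center $u_0$ we may take in $C_c^\infty(Q)$. Let $Q_0\subset Q$ be a cube, of center $x_0$, that does not meet the support of $u_0$. For $u$ supported in $Q_0$,
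$$F(\nabla^ku)-F(0)=F(\nabla^k(u_0+u))-F(\nabla^ku_0).$$
So there is $\delta>0$ such that $\|F(\nabla^ku)-F(0)\|_*\le C$ when $u$ is supported in $Q_0$ and $\|\nabla^ku\|_{L^p}\le\delta$.

Let $R\ge1$, $z\in V$ and $w\in\cG_0$ with $|z|,\|w\|_\infty\le R$. Put $r:=cR^{-p/n}$ with $c$ small, and let $z'$ be a cut-off of $z$, equal to $z$ on $x_0+rQ$. The previous bound applies to $z'$ and to $v:=z'+w((\cdot-x_0)/r)$. So $h:=F(v)-F(z')$ satisfies $\|h\|_*\le C$. It is supported in $x_0+rQ$ and has integral $r^nE_F(z,w)$. We test it against
$$g(x):=\min\Big(\log^+\frac1{|x-x_0|},\ \log\frac1{r\sqrt n}\Big),$$
which is constant on $x_0+rQ$ and satisfies $\|g\|_{\BMO^+}\le C$. This gives
$$|E_F(z,w)|\le C\,\frac{R^p}{\ell(R)}.$$

Proposition \ref{growth} with $\kappa=1$ now gives \eqref{three}, with the required bound on $G$ and with $t|\varphi_l'(t)|\le C$. By \eqref{natural} we have $M^+=0$. Using \eqref{natural} again, with the independence of the $M_l$ on the unit sphere, we see that the $\varphi_l$ are bounded. So they satisfy \eqref{slow}, and the proof is complete.
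\end{proof}

\begin{thebibliography}{BDLR}

\bibitem[Al]{Al} G. Alberti, \emph{Integral representation of local functionals}, Ann. Mat. Pura Appl. 165 (1993), 49--86.

\bibitem[Ba]{Ba} J. M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal. 63 (1977), 337--403.

\bibitem[BCO]{BCO} J. M. Ball, J. C. Currie and P. J. Olver, \emph{Null Lagrangians, weak continuity, and variational problems of arbitrary order}, J. Funct. Anal. 41 (1981), 135--174.

\bibitem[BGK]{BGK} A. Bonami, S. Grellier and L. D. Ky, \emph{Paraproducts and products of functions in $BMO(\R^n)$ and $H^1(\R^n)$ through wavelets}, J. Math. Pures Appl. 97 (2012), 230--241.

\bibitem[BIJZ]{BIJZ} A. Bonami, T. Iwaniec, P. Jones and M. Zinsmeister, \emph{On the product of functions in BMO and $H^1$}, Ann. Inst. Fourier 57 (2007), 1405--1439.

\bibitem[BDLR]{BDLR} C. Brouder, N. V. Dang, C. Laurent-Gengoux and K. Rejzner, \emph{Properties of field functionals and characterization of local functionals}, J. Math. Phys. 59 (2018), 023508.

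\bibitem[BD]{BD} G. Buttazzo and G. Dal Maso, \emph{Integral representation and relaxation of local functionals}, Nonlinear Anal. 9 (1985), 515--532.

\bibitem[CLMS]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem[CR]{CR} R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem[CW]{CW} R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. 83 (1977), 569--645.

\bibitem[CH]{CH} A. Conca and J. Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

\bibitem[DM]{DM} B. Dacorogna and F. Murat, \emph{On the optimality of certain Sobolev exponents for the weak continuity of determinants}, J. Funct. Anal. 105 (1992), 42--62.

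\bibitem[GI]{GI} L. Greco and T. Iwaniec, \emph{New inequalities for the Jacobian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 17--35.

\bibitem[GR]{GR} A. Guerra and B. Rai\c t\u a, \emph{Quasiconvexity, null Lagrangians, and Hardy space integrability under constant rank constraints}, Arch. Ration. Mech. Anal. 245 (2022), 279--320.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[Iw]{Iw} T. Iwaniec, \emph{Nonlinear commutators and Jacobians}, J. Fourier Anal. Appl. 3 (1997), 775--796.

\bibitem[IV]{IV} T. Iwaniec and A. Verde, \emph{On the operator $\mathcal L(f)=f\log|f|$}, J. Funct. Anal. 169 (1999), 391--420.

\bibitem[Ka]{Ka} N. J. Kalton, \emph{Nonlinear commutators in interpolation theory}, Mem. Amer. Math. Soc. 73 (1988), no. 385.

\bibitem[Li]{Li} S. Lindberg, \emph{On the Hardy space theory of compensated compactness quantities}, Arch. Ration. Mech. Anal. 224 (2017), 709--742.

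\bibitem[Mu]{Mu} S. M\"uller, \emph{Higher integrability of determinants and weak convergence in $L^1$}, J. Reine Angew. Math. 412 (1990), 20--34.

\bibitem[Ol]{Ol} P. J. Olver, \emph{Hyperjacobians, determinantal ideals and weak solutions to variational problems}, Proc. Roy. Soc. Edinburgh Sect. A 95 (1983), 317--340.

\bibitem[Pe]{Pe} J. Peetre, \emph{Une caract\'erisation abstraite des op\'erateurs diff\'erentiels}, Math. Scand. 7 (1959), 211--218; rectification, 8 (1960), 116--120.

\bibitem[Ra]{Ra} B. Rai\c t\u a, \emph{Potentials for $\mathcal A$-quasiconvexity}, Calc. Var. Partial Differential Equations 58 (2019), no. 105.

\bibitem[Sl]{Sl} J. Slov\'ak, \emph{Peetre theorem for nonlinear operators}, Ann. Global Anal. Geom. 6 (1988), 273--283.

\end{thebibliography}

\end{document}
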